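\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\title{Lines on Singular Quartic Surfaces in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a quartic surface with finitely many lines over an algebraically closed field of characteristic $p\geq0$. For $p\neq2,3$ we show that a singular $S$ carries at most $60$ lines, and we give a nodal quartic with $60$ lines for $p=5$. For every $p$, a non-$K3$ quartic carries at most $31$ lines. This determines the maximal number of lines on non-ruled projective and affine quartics in all characteristics.
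\end{abstract}

\section{Introduction}

Gonz\'alez-Alonso and Rams \cite{GR} proved that a complex quartic surface which is not ruled by lines has at most $64$ lines. They conjectured that singular quartics have fewer, and that non-$K3$ quartics have at most $31$. We extend their theorem to all characteristics and sharpen it for singular surfaces.

\medskip\noindent
{\bf Theorem~\ref{main}.} {\sl Let $S\subset\PP^3$ be a quartic surface, not ruled by lines, over an algebraically closed field of characteristic $p\geq0$.\\
(a) If $p\neq2,3$ and $S$ is singular, then $S$ contains at most $60$ lines. For $p=5$ this bound is attained.\\
(b) If $S$ is not a $K3$ quartic, then $S$ contains at most $31$ lines. For every $p\neq2$ this bound is attained.\\
(c) The largest possible number of lines on $S$ is $64$ for $p\neq2,3$, it is $112$ for $p=3$, and it is $68$ for $p=2$. The same holds for affine quartics.}
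\medskip

The bound $64$ for smooth quartics and $p\neq2,3$ is due to Segre and Rams--Sch\"utt \cite{RS1}. Veniani \cite{V1,V2,V3} obtained the three bounds in (c) for quartics with at most rational double points. Over $\mathbb C$, the conjectures of \cite{GR} were settled by Degtyarev and Rams, with the sharp bounds $52$ for singular $K3$ quartics \cite{DR1} and $31$ for non-$K3$ quartics \cite{DR2}. Their proofs use the lattice theory of complex $K3$ surfaces and the classification of singular complex quartics.

The new content of Theorem~\ref{main} therefore lies in positive characteristic. For $p\geq5$, the best bound for singular $K3$ quartics was $64$ \cite{V1}. As far as we know, the best singular example, also due to Veniani, had $56$ lines. The non-$K3$ case is listed as open in \cite{V2}. Part (a) shows that the complex bound $52$ does not extend, and that $60$ is the optimal bound valid for all $p\neq2,3$. We do not determine the maximum in (a) for an individual prime $p\geq7$, nor the maximum in (b) for $p=2$.

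To prove (a), we intersect $S$ with its tangent cone at a double point and restrict Salmon's flecnodal divisor to the resulting curve. Counting lines along such a curve is an idea used in \cite{GR} for non-rational double points. Here the decisive step is to compute how much of the intersection is absorbed by the singularity. The proof of (b) uses adjunction instead of a classification of singularities. No computer calculation is needed.

Section~\ref{s2} treats non-$K3$ quartics. Sections~\ref{s3} and \ref{s4} study the flecnodal divisor and the pencils of planes through lines on a $K3$ quartic. Section~\ref{s5} contains the proof of the theorem and the example with $60$ lines.

\medskip\noindent
{\em Conventions:} All quartics $S$ are assumed not to be ruled by lines, that is, the number $N$ of lines on $S$ is finite. Thus $S$ is integral and is not a cone. Lines are counted without multiplicity, including those in $\sing(S)$. A {\em $K3$ quartic} is one with at most rational double points, and a {\em node} is an $A_1$-point. We write $\pi\colon X\to S$ for the minimal resolution of the normalization, $H$ for the pull-back of a plane section, and $K=K_X$. Curves are identified with their strict transforms, and their intersection numbers are taken on $X$.

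\section{Non-$K3$ quartics}\label{s2}

In this section $p$ is arbitrary and $S$ is not a $K3$ quartic.

\begin{lem}\label{adj}
(a) We have $K\sim-D$ for a non-zero effective divisor $D$ lying over $\sing(S)$. At most $H.D/2$ lines lie in $\sing(S)$, and $H.D=0$ if and only if $S$ is normal.\\
(b) If $N>3$, then $A:=H+K$ is nef. Every line $\ell\not\subset\sing(S)$ is then either a $(-1)$-curve with $A.\ell=0$ or a $(-2)$-curve with $K.\ell=0$. Two distinct such lines have intersection number $0$ or $1$.
\end{lem}

\begin{proof}
(a) A generator of $\omega_S\cong\mathcal O_S$ gives a canonical divisor $-D$ supported over $\sing(S)$. The image of $D$ on the normalization is the conductor, which is effective. Since $K$ is non-negative on exceptional curves, the negativity lemma gives $D\geq0$. We have $H.D=0$ exactly when the conductor vanishes, and $D=0$ would mean that $S$ is a $K3$ quartic.

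A general plane section is an integral curve of arithmetic genus $3$. Its preimage is a partial normalization of genus $3-H.D/2$, and the genus drops at each point where $S$ is not normal. This bounds the number of singular lines.

(b) Suppose $A$ is negative on an extremal ray. Then so is $K$. By the cone theorem for smooth surfaces \cite[Thms~1.24, 1.28]{KM}, the ray is spanned by a $(-1)$-curve, or by the fibre of a $\PP^1$-bundle, or $X=\PP^2$. In the first case the curve has $H$-degree $0$, contrary to minimality. In the second case the fibres have degree $1$, so $S$ is ruled by lines. In the third case $H=\mathcal O(2)$, so all lines are singular and $N\leq3$ by (a).

A line $\ell\not\subset\sing(S)$ is a smooth rational curve on $X$ and is not a component of $D$. Hence $-1\leq K.\ell\leq0$, and adjunction gives the two cases. Finally, the scheme-theoretic intersection of two lines on $X$ embeds in their intersection in $\PP^3$.
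\end{proof}

We may assume $N>3$, and we speak of $(-1)$-lines and $(-2)$-lines. As all plurigenera vanish, $X$ is birationally ruled over a curve of some genus $q$. Its Picard number is
\begin{equation}\label{rho}
\rho=10-8q-K^2.
\end{equation}

\begin{pro}\label{nonnormal}
If $S$ is not normal, then $N\leq27$.
\end{pro}

\begin{proof}
The number $H.D$ is positive and even. If $H.D\geq4$, then $A.H\leq0$, so $A\equiv0$ by the Hodge index theorem. Thus $X$ is a weak del Pezzo surface of degree $4$. It has at most sixteen $(-1)$-curves, and $N\leq16+2$.

Let $H.D=2$. Then $A.H=2$ and $A^2=K^2\in\{0,1\}$. If $A^2=1$, then $H\equiv2A$ and $X$ has no curve of degree $1$. So $K^2=0$. If $q>0$, then $\rho=2$ by \eqref{rho}, and $X$ has no negative rational curve. Hence $X$ is rational and $\rho=10$.

The $(-1)$-lines give distinct vectors of square $-1$ in the negative definite integral lattice $A^\perp/\mathrm{rad}$ of rank $8$. There are at most $16$ such vectors.

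The $(-2)$-lines lie in the negative semidefinite lattice $K^\perp$, whose quotient by the radical has rank $8$. Their graph is therefore a disjoint union of finite and affine Dynkin diagrams of total rank at most $8$. The diagram $\tilde A_1$ is excluded by Lemma~\ref{adj}(b). The sum of three lines forming $\tilde A_2$ would be numerically equivalent to $\frac32D$, which has non-integral degree on a $(-1)$-curve. So each affine component has rank at least $3$, and there are at most two of them. Consequently there are at most ten $(-2)$-lines, and $N\leq1+16+10$.
\end{proof}

\begin{pro}\label{double}
If $S$ is normal and has no triple point, then $N\leq22$.
\end{pro}

\begin{proof}
Here $H.K=0$ and $0>K^2=A^2-4\geq-4$. If $q>0$, then $\rho\leq6$. All lines are then components of reducible fibres of the ruling, so $N\leq2(\rho-2)\leq8$.

Let $q=0$. Riemann--Roch gives $h^0(A)\geq3$. The sections of $A=H-D$ are linear forms that vanish on $\pi(D)$. Hence $\pi(D)$ is a single double point, and $|A|$ defines the projection from it. As $A$ is nef, we get $A^2\geq2$, and so $\rho\leq12$.

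The $(-1)$-lines $\ell_1,\dots,\ell_k$ lie in the negative definite lattice $A^\perp$, so they are disjoint. The Hodge index theorem for $A$ and $H+\sum\ell_i$ gives $2(4+k)\leq16$, that is, $k\leq4$.

For the $(-2)$-lines $L_1,\dots,L_n$ we use an argument of Elkies, as in \cite{DR2}. The vectors $L_i-H/4$ lie in the negative definite space $\langle H,K\rangle^\perp$ of dimension at most $10$. Let $(g_{ij})$ be the negative of their Gram matrix. Then $g_{ii}=\frac94$, and $g_{ij}\in\{\frac14,-\frac34\}$ for $i\neq j$. The matrix is positive semidefinite of rank at most $10$, so $\sum g_{ij}\geq0$ and $\sum g_{ij}^2\geq\frac1{10}(\frac94n)^2$. Therefore
$$
6n=\sum_{i,j}\Big(g_{ij}-\frac14\Big)\Big(g_{ij}+\frac34\Big)\geq\Big(\frac{81}{160}-\frac3{16}\Big)n^2,
$$
which gives $n\leq18$.
\end{proof}

For a triple point we follow Rohn \cite{Ro} in counting collinear triples among twelve points. The point is to do this independently of $p$.

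\begin{pro}\label{triple}
If $S$ is normal and has a triple point $O$, then $N\leq31$.
\end{pro}

\begin{proof}
Write $S=\{wQ_3+Q_4=0\}$ with coprime ternary forms $Q_3,Q_4$. The scheme $\Gamma=\{Q_3=Q_4=0\}\subset\PP^2$ has length $12$. It is curvilinear, because a common singular point of the two curves would give a singular line on $S$. The lines through $O$ correspond to the points of $\Gamma$. The other lines correspond to the lines of $\PP^2$ on which $Q_3$ is non-zero and divides $Q_4$. Each of these meets the cubic in a subscheme of $\Gamma$ of length $3$.

Replace each point of $\Gamma$ of length $r$ by a chain of $r$ symbols, so that subschemes correspond to initial segments of the chains. We obtain triples in a set of twelve symbols, any two of which share at most one symbol. Each symbol lies in at most five triples, so there are at most $20$ triples. It remains to exclude the case where $\Gamma$ is reduced and there are exactly $20$ triples.

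In that case the cubic is reduced, and it is smooth along $\Gamma$. A line component would contain four points of $\Gamma$. Each triple would consist of one of these and two of the other eight, giving at most $16$ triples. Hence the cubic is irreducible. Embed its smooth locus in its Picard group and let $h$ be the class of $\mathcal O(1)$. Each triple has sum $h$, and $\Gamma$ has sum $4h$.

Every $a\in\Gamma$ lies in five triples, so there is exactly one $a'\in\Gamma\setminus\{a\}$ that shares no triple with $a$. Summing the five triples gives $5h=5a+4h-a-a'$. Together with $a''=a$, this yields
\begin{equation}\label{partner}
a'-a=3a-h\neq0,\qquad 5(3a-h)=0.
\end{equation}
Put $\Delta=\Gamma-\Gamma$. For $a,b\in\Gamma$ and $x\in\Gamma\setminus\{a,a',b,b'\}$, both $h-a-x$ and $h-b-x$ lie in $\Gamma$. Thus $|\Gamma\cap(\Gamma+d)|\geq8$ for all $d\in\Delta$. It follows that $8|\Delta|\leq144$. It also follows that any two translates $\Gamma+d$, $\Gamma+d'$ with $d,d'\in\Delta$ meet, so $\Delta$ is a group. It is killed by $15$ and $12\leq|\Delta|\leq18$, whence $\Delta\cong\mathbb Z/15$.

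By \eqref{partner}, the map $\varphi(x)=3x-h$ sends the coset $\Gamma+\Delta$ three-to-one onto $3\Delta\cong\mathbb Z/5$, and $\Gamma$ is the complement of $\varphi^{-1}(0)$. Given $a\in\Gamma$, there are three points $b\in\Gamma\setminus\{a\}$ with $\varphi(b)=-\varphi(a)$. For these $\varphi(h-a-b)=0$, so none of them shares a triple with $a$. This contradicts the uniqueness of $a'$.
\end{proof}

\begin{ex}\label{ex31}
Let $p\neq2$. Take a smooth Weierstrass cubic $Q_3=0$, ordinary if $p=3$, and a subgroup $\Gamma\cong\mathbb Z/2\times\mathbb Z/6$. Its elements add up to zero, so $\Gamma$ is cut out by a quartic $Q_4$. There are $(144-3\cdot12+2\cdot3)/6=19$ three-element subsets with sum zero. Hence $wQ_3+Q_4=0$ has a triple point and exactly $12+19=31$ lines, as in Rohn's complex example.
\end{ex}

\section{The flecnodal divisor of a $K3$ quartic}\label{s3}

{\em From here until Theorem~\ref{main} we assume that $p\neq2,3$ and that $S=\{F=0\}$ is a $K3$ quartic.}

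We recall Salmon's construction. Take affine coordinates $x,y,z$. Near a point where $F_z\neq0$, the surface is formally a graph $z=f(x,y)$. Let $f_2,f_3$ be the quadratic and cubic Taylor forms of $f$ at the varying point. Then $F_zf_2$ is a section of $\mathrm{Sym}^2\Omega_S(4)$, and $F_zf_3$ is a section of $\mathrm{Sym}^3\Omega_S(4)$ defined modulo multiples of $f_2$. Their resultant is a section of $\omega_S^6(20)$. Since $dx\wedge dy/F_z$ generates $\omega_S$, the functions
\begin{equation}\label{flec}
F_z^{11}\Res(f_2,f_3)
\end{equation}
define a section of $\mathcal O_S(20)$ on the smooth locus, and by normality on $S$. It vanishes on every line of $S$.

\begin{lem}\label{mult}
The section \eqref{flec} is non-zero. It vanishes to order at most $2$ along any irreducible curve $C\subset S$ that is not a line.
\end{lem}

\begin{proof}
Let $Q$ be a general point of $C$; it lies on no line of $S$. Choose coordinates centred at $Q$ with tangent plane $z=0$, and write $f=\sum a_{ij}x^iy^j$. As $S$ has degree $4$ and does not contain the $x$-axis,
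\begin{equation}\label{a40}
a_{20}=a_{30}=0\quad\text{implies}\quad a_{40}\neq0.
\end{equation}
Suppose $f_2$ vanishes identically along $C$. Take the $x$-axis tangent to $C$, so that $y=O(x^2)$ on $C$. On $C$ we have
$$
0=f_{xy}=a_{11}+2a_{21}x+O(x^2),\qquad 0=f_{xx}=2a_{20}+6a_{30}x+2a_{21}y+12a_{40}x^2+O(x^3),
$$
contrary to \eqref{a40}. So $f_2\neq0$ at $Q$.

We show that the resultant has multiplicity at most $2$ at $Q$. Take the $x$-axis in the direction of a common root of $f_2,f_3$ at $Q$. Then $a_{40}\neq0$, and the linear parts of $f_2(1,\theta)$ and $f_3(1,\theta)$ in the variables $x,y,\theta$ are
$$
a_{21}y+a_{11}\theta\qquad\text{and}\qquad 4a_{40}x+a_{31}y+a_{21}\theta .
$$
If $a_{11}\neq0$, then $f_2$ has two distinct roots. Up to a unit, the resultant is the product of the values of $f_3$ at them. By the display, each factor vanishes to order at most $1$.

If $a_{11}=0$, then $a_{02}\neq0$ and $\theta=0$ is the only root of $f_2$ at $Q$. The order of the resultant along a coordinate axis is then the local intersection number of $f_2(1,\theta)$ and $f_3(1,\theta)$ over that axis. If $a_{21}\neq0$, it is $1$ over $x=0$. If $a_{21}=0$, then over $y=0$ the equation $f_3=0$ gives $x=O(\theta^2)$, so $f_2=a_{02}\theta^2+O(\theta^3)$ and the number is $2$.
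\end{proof}

Let $\Phi\in|20H|$ be the divisor of this section on $X$. Fix a singular point $P$ with fundamental cycle $Z$. We use the standard facts that the blow-up of $S$ at $P$ is normal and that $\mathfrak m_P\mathcal O_X=\mathcal O_X(-Z)$ \cite{Ar,Li}. In particular, the projection from $P$ is a morphism $X\to\PP^2$, given by $|H-Z|$.

Put $P=(0:0:0:1)$ and $F=w^2Q_2+wQ_3+Q_4$. Since $Q_2,Q_3,Q_4$ have no common factor, B\'ezout's theorem shows that at most eight lines pass through $P$. Use the chart $(1:u:v:w)$ and set $t=1/w$. The blow-up is given by
$$
G=Q_2(u,v)+tQ_3(u,v)+t^2Q_4(u,v)=0,
$$
and $t$ is a local equation of $Z$. Regard $v$ as a function of $u,t$. From now on $f_j(\xi,\eta)$ denotes the part of degree $j$ of $v(u+\eta,\,t/(1+\xi))$. Its coefficients are obtained from $v$ by applying polynomials in the derivations $\partial_u$ and $t\partial_t$.

We have $F_v=t^{-2}G_v$. The substitution $dw=w\xi$ multiplies the resultant by $w^6$, and passing to the chart $w=1$ multiplies \eqref{flec} by $t^{20}$. Thus a local equation of $\Phi$ is
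\begin{equation}\label{local}
t^4\,G_v^{11}\Res(f_2,f_3).
\end{equation}

\begin{lem}\label{nine}
If $P$ is not a node, then $\Phi\geq9Z$.
\end{lem}

\begin{proof}
By normality, it suffices to show that $t^9$ divides \eqref{local} in the local ring $R$ of the blow-up at each line contained in the conic $t=Q_2=0$. We may assume that the line is $v=0$.

If the conic is reduced, then $t$ is a uniformizer and $v\in tR$. Both derivations preserve $tR$. The resultant has degree $5$ in the coefficients, so it lies in $t^5R$.

If $Q_2=v^2$, normality gives $Q_3(u,0)\neq0$. Then $v$ and $G_v$ have order $1$, while $t$ has order $2$. As $\partial_uv=-G_u/G_v$ and $t\partial_tv=-tG_t/G_v$ lie in $R$, both derivations preserve $R$. Hence \eqref{local} has order at least $8+11>18$.
\end{proof}

Now let $P$ be a node with tangent cone $T=\{Q_2=0\}\subset\PP^3$. Restrict $Q_3,Q_4$ to the conic $Q_2=0$ to obtain binary forms $c,e$ of degrees $6,8$. The curve $S\cap T$ is given on $T$ by $wc+e=0$. If $c\neq0$, it equals
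\begin{equation}\label{cone}
C+n_1\ell_1+\dots+n_k\ell_k,\qquad C=\{w=-e/c\},\qquad \delta:=\deg C=8-\sum n_i .
\end{equation}
Here the $\ell_i$ are the lines through $P$, and the $n_i$ are the multiplicities of the roots of $\gcd(c,e)$. The projection from $P$ maps $C\subset X$ isomorphically onto the conic, so $C^2=-2$ and $C.Z=\delta-2$.

A point of $C$ has {\em type} $(n,j)$ if $c$ and $e$ vanish there to orders $n$ and $j$. It lies on $Z$ exactly when $n>j$, and it then contributes $n-j$ to $C.Z$.

\begin{lem}\label{node}
If $P$ is a node, then $\Phi\geq6Z$. Suppose that $c\neq0$, and write $\Phi=6Z+mC+\Phi'$, where $\Phi'$ does not contain $C$. If $C$ has a point $Q$ of type $(n,j)$ with $n>j$, then $m\leq1$ and
$$
(\Phi'.C)_Q\geq(2-m)(n-j)+2j .
$$
\end{lem}

\begin{proof}
We can take $Q_2=v-u^2$, with any given point of $Z$ at $u=t=0$. Then $G_v$ is a unit and
$$
v=u^2-t\,\big(c(u)+te(u)\big)\,U,\qquad U\equiv1\pmod t .
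$$
So $f_2\equiv\eta^2$ and $f_3\equiv0$ modulo $t$. Hence $\psi=\Res(f_2,f_3)/t^2$ is regular. By \eqref{local}, it is a local equation of $\Phi-6Z$.

Write $f_2=a\xi^2+b\xi\eta+\dots$ and $f_3=\alpha\xi^3+\beta\xi^2\eta+\dots$. Expanding the resultant gives
\begin{equation}\label{res}
\Res(f_2,f_3)\equiv\alpha^2-\alpha\beta b+a\beta^2\pmod{tJ^2},\qquad J=(a,\alpha,b^2,b\beta,\beta^2).
\end{equation}

Let $(n,j)=(1,0)$. The maximal ideal at $Q$ is $\mathfrak m=(c,t)$. We have
$$
a\equiv-t(c+3te),\quad \alpha\equiv t(c+4te)\pmod{t\mathfrak m^2},\qquad b\equiv-\beta\equiv tc'\pmod{t^2}.
$$
Thus $\psi\equiv(c+4te)^2+e\,c'^2t^2\pmod{\mathfrak m^3}$. As $e$ and $c'$ are units, $\Phi-6Z$ has an ordinary double point at $Q$. Both assertions follow.

Let $n\geq2$, and restrict all coefficients to $C$. There $u$ is a local parameter and $te=-c$. The numbers $a,\alpha$ are the coefficients of $\xi^2,\xi^3$ in $-tc\,\xi(1+\xi)^{-2}U(u,t/(1+\xi))$, so
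$$
a=2tc\,(1+O(t)),\qquad\alpha=-3tc\,(1+O(t)).
$$
The coefficients $b,\beta$ lie in the ideal $t\cdot(c,c',te,te')$, so on $C$ they are divisible by $tu^{n-1}$. As $n\geq2$, the products $b^2,b\beta,\beta^2$ are divisible by $t^2c$. By \eqref{res}, $\psi|_C=9c^2(1+O(t))$. Hence $m=0$ and $(\Phi'.C)_Q=2n$.
\end{proof}

\section{Lines that meet a given line}\label{s4}

Let $\val(\ell)$ be the number of other lines that meet the line $\ell$ on $X$. We need the following results of Veniani, which extend \cite{RS1}.

\begin{pro}[\cite{V1}]\label{ven}
The planes through a line $\ell\subset S$ induce an elliptic fibration $X\to\PP^1$. We have $\val(\ell)\leq20$, and $\val(\ell)\leq13$ if $\ell$ contains a singular point. If $\val(\ell)>18$, then $\ell$ meets the general residual cubic in three flexes, and the triple cover $\ell\to\PP^1$ has exactly two ramification points.
\end{pro}

The next lemma is the normal form of Rams and Sch\"utt \cite{RS1}. We include the computation because $S$ may be singular.

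\begin{lem}\label{aut}
If $\val(\ell)>18$, then $S$ has a projective automorphism of order $3$ that preserves each plane through $\ell$ and acts on it with three distinct eigenvalues.
\end{lem}

\begin{proof}
Let $\ell=\{z=w=0\}$. The condition on the ramification allows us to write $F\equiv x^3z+y^3w$ modulo $(z,w)^2$. After adding linear forms in $z,w$ to $x$ and $y$, we get
$$
F=x^3z+y^3w+\alpha x^2w^2+\beta y^2z^2+xyq+xg_1+yg_2+h,
$$
where $q,g_1,g_2,h$ are forms in $z,w$. On $\ell$, the Hessian of the residual cubic over $(z:w)$ must be proportional to $zx^3+wy^3$. Its coefficients of $x^2y$ and $xy^2$ are
$$
24(3zwg_1-\beta z^3q-\alpha^2w^5)\qquad\text{and}\qquad24(3zwg_2-\alpha w^3q-\beta^2z^5).
$$
Hence $\alpha=\beta=0$ and $g_1=g_2=0$. The automorphism is $(x,y)\mapsto(\zeta x,\zeta^2y)$, where $\zeta$ is a primitive cube root of unity.
\end{proof}

\begin{lem}\label{block}
Let $P$ be a node that lies on at most six lines. Suppose a plane $\Pi$ cuts out four distinct lines $\ell_1,\ell_2,L_1,L_2$, and $P=\ell_1\cap\ell_2$ is the only singular point of $S$ on $\ell_1\cup\ell_2$. Then $N\leq60$.
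\end{lem}

\begin{proof}
A plane section through a node has multiplicity $2$ there, so $P\notin L_1\cup L_2$. The only other point of $\Pi$ at which $S$ can be singular is $L_1\cap L_2$. Every line meets $\Pi$. If $L_1\cap L_2$ is singular, Proposition~\ref{ven} gives $N\leq6+8+4(13-2)=58$.

Otherwise we claim that $\val(L_i)\leq18$. If not, the automorphism of Lemma~\ref{aut} preserves $\Pi$, $L_i$ and $P$. Having order $3$, it preserves each of the four lines. But it has only three invariant lines in $\Pi$. This proves the claim, and $N\leq6+2+2(13-2)+2(18-3)=60$.
\end{proof}

Let $\ell$ be a line through a singular point $P$. For a plane $\Pi\supset\ell$, let $\chi(\Pi)$ be the Euler number of the corresponding fibre, and let $\nu(\Pi)$ be the number of lines in $\Pi\cap S$ that miss $P$. Then $\lambda(\ell):=\sum_\Pi\nu(\Pi)$ counts the lines that meet $\ell$ in $\PP^3$ and miss $P$. We call $\Pi$ {\em tight} if $\nu(\Pi)=2$ and $\chi(\Pi)=3$. Let $\tau$ be the number of tight planes through $\ell$.

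\begin{lem}\label{euler}
A tight plane $\Pi$ cuts out $\ell+\ell'+L_1+L_2$, where $P\in\ell'$ (possibly $\ell'=\ell$), $P\notin L_1\cup L_2$ and $L_1\neq L_2$. Moreover, $S$ has no singular point in $\Pi\setminus\ell$. We have $2\lambda(\ell)\leq24+\tau\leq32$. More precisely, for every plane $\Pi_0\supset\ell$ that is not tight,
\begin{equation}\label{eul}
2\big(\lambda(\ell)-\nu(\Pi_0)\big)\leq24+\tau-\chi(\Pi_0).
\end{equation}
\end{lem}

\begin{proof}
Every residual cubic passes through $P$. Hence $\nu\leq2$, and a fibre with $\nu>0$ has at least $\nu+1$ components. A singular point in $\Pi\setminus\ell$ contributes a further one. The Euler number of a reducible fibre is at least its number of components. This gives the description of tight planes, and shows that $2\nu\leq\chi$ for all other planes. Now use $\sum\chi(\Pi)=24$.
\end{proof}

\section{Counting lines on singular quartics}\label{s5}

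\begin{pro}\label{notnode}
If $S$ has a singular point $P$ that is not a node, then $N\leq60$.
\end{pro}

\begin{proof}
The tangent cone at $P$ is a pair of planes $\Pi_0,\Pi_1$, possibly equal. Let $\Pi_0$ contain $\kappa$ of the lines through $P$, and $\Pi_1$ at most $\kappa$. Then at most $2\kappa$ lines pass through $P$.

The section $\Pi_0\cap S$ has equation $wQ_3+Q_4=0$. It consists of the $\kappa$ lines, possibly with multiplicities, and at most one further curve $C$. This curve has some degree $\delta$ and multiplicity $\delta-1$ at $P$; put $\delta=0$ if it is absent. We have $\kappa+\delta\leq4$. Away from $P$ and the $\kappa$ lines the section is smooth, and hence so is $S$.

Let $\ell$ be one of the $\kappa$ lines. A tight plane through $\ell$ meets the tangent cone in $\ell+\ell'$, so $\ell'\subset\Pi_1$. The line $\ell'$ determines the plane; for $\ell'=\ell$ this is because $S$ is generically smooth along $\ell$. Thus $\tau\leq\kappa$. The plane $\Pi_0$ is not tight. Its fibre contains the other $\kappa-1$ lines, the curve $C$ if present, and a component of $Z$ that maps onto the line of $\PP^2$ defined by $\Pi_0$.

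If $\delta=0$, then $\chi(\Pi_0)\geq\kappa-1$, and \eqref{eul} gives $\lambda(\ell)\leq12$. Hence $N\leq14\kappa\leq56$.

If $\delta>0$, then $\chi(\Pi_0)\geq\kappa+1$, so $\lambda(\ell)-\nu(\Pi_0)\leq11$. For $\delta=1$ this gives $N\leq13\kappa+1+\val(C)\leq39+21=60$.

Let $\delta\geq2$. The projection from $P$ maps $C\subset X$ isomorphically onto a line, so $C^2=-2$ and $C.Z=\delta-1$. By Lemmas~\ref{mult} and \ref{nine}, we can write $\Phi=9Z+mC+\Phi'$ with $m\leq2$, where $\Phi'\geq0$ contains all lines but not $C$. The number of lines that meet $C$ away from $P$ and the $\kappa$ lines is at most
$$
\Phi'.C=20\delta-9(\delta-1)+2m\leq11\delta+13 .
$$
So $N\leq13\kappa+11\delta+13$. This is at most $59$ unless $\kappa=\delta=2$, when it equals $61$. In that case the conic $C$ meets one of the two lines at a point $Q\neq P$. The divisor $\Phi'$ contains this line, and by Lemmas~\ref{nine} and \ref{node} it contains all exceptional curves over $Q$. Hence $\Phi'$ meets $C$ over $Q$, and the bound drops to $60$.
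\end{proof}

\begin{pro}\label{withnode}
If $S$ has a node $P$, then $N\leq60$.
\end{pro}

\begin{proof}
We use the notation of \eqref{cone}. A line that misses $P$ meets the cone $T$ twice, counted with multiplicity. Sum these multiplicities over all such lines of $S$. Let $b_i$ be the contribution of the points of $\ell_i$, and let $b_0$ be the rest. Then
\begin{equation}\label{count}
2N=b_0+\sum_{i=1}^k(b_i+2).
\end{equation}
A line tangent to $T$ at a point of $\ell_i\setminus\{P\}$ lies in the plane tangent to $T$ along $\ell_i$. That plane has $\nu\leq2$, so Lemma~\ref{euler} gives
\begin{equation}\label{bi}
b_i\leq\lambda(\ell_i)+2\leq18 .
\end{equation}
At a point of $\ell_i$ where the scheme $S\cap T$ is smooth, $S$ is smooth and transversal to $T$. Each line through such a point contributes $1$ to $b_i$.

Suppose first that $c=0$. Then $S\cap T=\sum n_i\ell_i$ with $\sum n_i=8$, and $b_0=0$. If $n_i=1$, then $b_i\leq\val(\ell_i)\leq13$. Together with \eqref{bi}, this gives $b_i+2\leq15n_i$ for all $i$. Hence $2N\leq120$.

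Now let $c\neq0$, so that $k\leq\sum n_i\leq6$. Write $\Phi=6Z+mC+\Phi'$ as in Lemma~\ref{node}. By Lemmas~\ref{mult} and \ref{node}, either $m\leq1$ or $m=\delta=2$. We have
$$
\Phi'.C=20\delta-6(\delta-2)+2m .
$$
Let $q_i\in C\subset X$ be the point over the root of $\gcd(c,e)$ that defines $\ell_i$. Put $o_i=(\Phi'.C)_{q_i}$ if $q_i\notin Z$, and $o_i=2n_i$ if $q_i\in Z$. By Lemma~\ref{node}, the points of $C\cap Z$ and the points $q_i$ together contribute at least $(2-m)(\delta-2)+\sum o_i$ to $\Phi'.C$. At all other points of $C$, the surface $S$ is smooth and $T$ cuts out $C$. As $\Phi'$ contains every line, these points contribute at least $b_0$. Therefore
$$
b_0\leq12\delta+16+m\delta-\sum o_i .
$$
Substituting this and $\delta=8-\sum n_i$ in \eqref{count}, we obtain
\begin{equation}\label{final}
2N\leq120+(m-1)\delta+\sum\varepsilon_i,\qquad\varepsilon_i:=b_i-o_i+2-13n_i .
\end{equation}

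If $n_i\geq2$, then $\varepsilon_i<0$ by \eqref{bi}. Let $n_i=1$. A tight plane with $\ell'=\ell_i$ would be tangent to both $S$ and $T$ along $\ell_i$, forcing $n_i\geq2$. So $\tau\leq k-1\leq5$ and $\lambda(\ell_i)\leq14$. The scheme $S\cap T$ is smooth along $\ell_i\setminus\{P,\pi(q_i)\}$. There are three cases.
\begin{enumerate}
\item[(i)] $q_i\in Z$. Then $b_i=\lambda(\ell_i)$ and $o_i=2$.
\item[(ii)] $\pi(q_i)$ is a smooth point of $S$. A line $L\neq\ell_i$ through it meets $T$ there with multiplicity $1+(L.C)_{q_i}$. Since $\Phi'$ contains $\ell_i$ and all such lines $L$, we get $b_i-o_i\leq\lambda(\ell_i)-1$.
\item[(iii)] $\pi(q_i)$ is a singular point other than $P$. Lemmas~\ref{nine} and \ref{node}, applied to that point, give $o_i\geq6$. Hence $\varepsilon_i\leq16-6+2-13<0$.
\end{enumerate}
Call $\ell_i$ {\em plain} in cases (i) and (ii). A plain line contains no singular point other than $P$, and it satisfies $\varepsilon_i\leq\lambda(\ell_i)-12$.

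Assume that $N\geq61$. By Lemmas~\ref{block} and \ref{euler}, no plane through a plain line is tight. So plain lines have $\lambda\leq12$, and all $\varepsilon_i\leq0$. Now \eqref{final} forces $m=\delta=2$ and $\varepsilon_i=0$ for all $i$. Thus $k=6$, and all six lines are plain with $\lambda(\ell_i)=12$.

Let $\Pi_0$ be the plane spanned by $\ell_1$ and $\ell_2$. Its residual conic misses $P$, and by Lemma~\ref{block} it is not a pair of distinct lines. Consider the fibration given by $\ell_1$. If the conic is smooth, then $\nu(\Pi_0)=0$ and $\chi(\Pi_0)\geq2$. If it is a double line, then $\nu(\Pi_0)=1$ and the fibre is non-reduced, so $\chi(\Pi_0)\geq6$. In both cases \eqref{eul} gives $\lambda(\ell_1)<12$, a contradiction.
\end{proof}

We now drop the standing assumptions of Section~\ref{s3}.

\begin{thm}\label{main}
Let $S\subset\PP^3$ be a quartic surface, not ruled by lines, over an algebraically closed field of characteristic $p\geq0$.\\
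(a) If $p\neq2,3$ and $S$ is singular, then $S$ contains at most $60$ lines. For $p=5$ this bound is attained.\\
(b) If $S$ is not a $K3$ quartic, then $S$ contains at most $31$ lines. For every $p\neq2$ this bound is attained.\\
(c) The largest possible number of lines on $S$ is $64$ for $p\neq2,3$, it is $112$ for $p=3$, and it is $68$ for $p=2$. The same holds for affine quartics.
\end{thm}

\begin{proof}
Part (b) follows from Propositions~\ref{nonnormal}, \ref{double}, \ref{triple} and Example~\ref{ex31}. Part (a) follows from (b), Propositions~\ref{notnode} and \ref{withnode}, and Example~\ref{ex60} below.

By (b), it suffices to prove the projective bounds in (c) for $K3$ quartics. These are the main theorems of \cite{V1}, \cite{V3} and \cite{V2}, respectively. They are attained by Schur's quartic, the Fermat quartic, and a family of Rams and Sch\"utt with an $A_3$-point (see \cite{V2}). The closure of an affine quartic has at most four additional lines, so it is not ruled and the bounds apply to it. Conversely, a general plane at infinity contains none of the lines of a given projective quartic.
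\end{proof}

\begin{ex}\label{ex60}
Let $p=5$ and $\Sigma_j=x_1^j+\dots+x_5^j$. We claim that the quartic
$$
S=\{\Sigma_1=0,\ \Sigma_4=\Sigma_2^2\}\subset\{\Sigma_1=0\}\cong\PP^3
$$
has one node, no other singular point, and exactly $60$ lines. It belongs to the $\mathfrak S_5$-invariant pencil in which Rams and Sch\"utt \cite{RS2} found smooth quartics with $60$ lines in characteristics $0$ and $2$.

At a singular point, $x_i^3-\Sigma_2x_i$ is independent of $i$. So all coordinates are roots of one polynomial $y^3-\Sigma_2y-\gamma$. Suppose they take three distinct values. These add up to zero and have multiplicities $(3,1,1)$ or $(2,2,1)$. Then $\Sigma_1=0$ forces the values to be $0,\pm a$, with $\Sigma_2=2a^2$ or $4a^2$. But the polynomial gives $\Sigma_2=a^2$, a contradiction. If there are at most two values, $\Sigma_1=0$ forces them to be equal. Hence the only singular point is $(1:1:1:1:1)$. Its tangent cone $\Sigma_2=0$ has rank $3$, so it is a node. Thus $S$ is a $K3$ quartic and has finitely many lines.

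Choose $n,a,b$ with $n^2=2$, $a^2=3+n$ and $b^2=3-n$. Since $n\notin\mathbb F_5$, we have $ab\neq0$. Put
$$
A=(a,-a,b,-b,0),\qquad B=(1+n,1+n,1-n,1-n,1).
$$
At the point $sA+tB$ we find
$$
\Sigma_1=0,\qquad\Sigma_2=2s^2+3t^2,\qquad\Sigma_4=4s^4+2s^2t^2+4t^4=\Sigma_2^2 .
$$
So $A$ and $B$ span a line $L\subset S$. The orthogonal projection onto $\langle A,B\rangle$ with respect to $\Sigma_2$ has diagonal entries $A_i^2/2+B_i^2/3$, namely $(2n,2n,-2n,-2n,2)$. A permutation that preserves $L$ commutes with this projection, so it lies in $\langle(12),(34)\rangle$. The transposition $(12)$ does not preserve $L$, because $ab\neq0$. Hence the $\mathfrak S_5$-orbit of $L$ has at least $60$ elements. By Proposition~\ref{withnode}, $S$ contains exactly $60$ lines.
\end{ex}

\end{document}
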